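\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\grmod}{\mathsf{grmod}\,}
\newcommand{\qgr}{\mathsf{qgr}\,}
\newcommand{\Db}{{\rm D}^b}
\newcommand{\Dsg}{{\rm D}_{sg}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Hl}{\mathcal{H}^{\mathsf{lin}}}
\newcommand{\tl}{t^{\mathsf{lin}}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\HH}{{\rm H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\coker}{coker}

\title{Linear strands and the BGG correspondence\\ for absolutely Koszul algebras}
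\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G\'elinas proved that a Koszul Gorenstein algebra $A$ is absolutely Koszul exactly when the rows of Betti tables define a bounded t-structure on its graded stable derived category. He also showed that this category is then dual to $\Db(\qgr E)$, where $E$ is the opposite Yoneda algebra of $A$. We give a short proof of these results. The truncations are read off from the filtration of a minimal complex by its linear strands, and the duality follows because shifts of $A_0$ provide enough injectives among linear complexes with bounded homology. The argument uses no Koszul duality theorem, componentwise linearity or ample sequences, and it applies to every coherent Koszul algebra, Gorenstein or not.
\end{abstract}

\section{Introduction}

To a graded coherent algebra $A$ one attaches the \emph{stable derived category}, or singularity category,
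\[
\Dsg^{\Z}(A)=\Db(\grmod A)/{\rm D}^{\mathsf{perf}}(\grmod A),
\]
which remembers only the far end of a projective resolution. For Gorenstein $A$, Buchweitz \cite{Bu} identified it with the stable category $\underline{\rm MCM}^{\Z}(A)$ of maximal Cohen-Macaulay modules. For an exterior algebra, the Bernstein-Gel'fand-Gel'fand (BGG) correspondence \cite{BGG} makes it dual to the derived category of a projective space, and under this duality sheaves correspond to modules whose resolutions eventually become linear.

The principal result of G\'elinas's thesis \cite[Chapter 5, Theorems A, B and C]{Ge} determines how far this picture extends among Koszul Gorenstein algebras. The answer is the class of absolutely Koszul algebras, those over which every finitely presented module has finite linearity defect in the sense of Herzog-Iyengar \cite{HI,IR}. We give a direct proof of this result.

\subsection{Overview}

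Let $A$ be a coherent Koszul algebra with $A_0=\Bbbk$ semisimple, and put $E=\Ext^*_A(\Bbbk,\Bbbk)^{op}$. The Betti table of a complex $X$ has the number $\beta_{i,i+j}(X)=\dim_k\Tor_i^A(X,\Bbbk)_{i+j}$ in column $i$ and row $j$. Define full subcategories of $\Dsg^\Z(A)$ by
\begin{align*}
\Dsg^{\le n}&=\{X \mid \text{for all } i\gg0,\ \ \beta_{i,i+j}(X)=0 \text{ for every } j>n\},\\
\Dsg^{\ge n}&=\{X \mid \text{for all } i\gg0,\ \ \beta_{i,i+j}(X)=0 \text{ for every } j<n\}.
\end{align*}
They are closed under isomorphism, because a morphism with perfect cone is bijective on $\Tor_i^A(-,\Bbbk)$ for $i\gg0$. Write $\tl=(\Dsg^{\le0},\Dsg^{\ge0})$ and $\Hl(A)=\Dsg^{\le0}\cap\Dsg^{\ge0}$.

\begin{thmx}\label{A}
For a coherent Koszul algebra $A$, these conditions are equivalent:
\begin{enumerate}[i)]
\item $A$ is absolutely Koszul;
\item $\tl$ is a bounded t-structure on $\Dsg^\Z(A)$.
\end{enumerate}
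If they hold, then realisation functors $\Db(\Hl(A))\to\Dsg^\Z(A)$ exist, and each of them is an equivalence.
\end{thmx}

\begin{thmx}\label{B}
If $A$ is absolutely Koszul, then $E$ is coherent and there is an equivalence
\[
\Hl(A)^{op}\xrightarrow{\ \cong\ }\qgr E
\]
whose value on a module $M$ is $\Ext^*_A(M,\Bbbk)$. In the other direction, an Artinian Koszul algebra $A$ for which $E$ is coherent is absolutely Koszul.
\end{thmx}

\begin{thmx}\label{C}
If $A$ is absolutely Koszul, then there is a triangle equivalence
\[
\Dsg^\Z(A)^{op}\cong\Db(\qgr E)
\]
under which $\tl$ corresponds to the standard t-structure.
\end{thmx}

In \cite{Ge} the algebra is also assumed to be two-sided coherent and Gorenstein, and for Theorems \ref{B} and \ref{C} homologically homogeneous. The statements appear there both for $\Dsg^\Z(A)$ and for $\underline{\rm MCM}^\Z(A)$, the two being identified by Buchweitz's equivalence. They are therefore special cases of the theorems above.

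The proof has three steps.
\begin{enumerate}[I.]
\item The generators in rows $\le j$ of a minimal complex span a subcomplex. This is the only candidate for a truncation, and the issue is whether it has bounded homology (Proposition \ref{tstr}).
\item A linear complex with bounded homology embeds in a finite sum of the objects $\Bbbk(-n)[n]$ (Lemma \ref{embed}). This one fact gives the realisation theorem, the coherence of $E$ and a duality between such complexes and $\grmod E$.
\item Under this duality, discarding the first terms of a complex amounts to discarding the first components of a module. Passing to the limit gives $\qgr E$ (Proposition \ref{tails}).
\end{enumerate}

\subsubsection*{Relations to previous work}

The proof of Theorem \ref{A} in \cite{Ge} builds truncations from submodules of high syzygies, and controls them through R\"omer's theorem on componentwise linear modules, MCM approximation and results of Auslander-Bridger. Theorem \ref{B} is obtained there from Polishchuk's theorems on ample sequences and Veronese subalgebras \cite{Po}, and its converse part from Keller's tilting theorem. None of these is needed below. We do use two ideas from \cite{Ge}. The description of the cohomology objects as linear strands, recorded there as a consequence of the construction, is our starting point. Our treatment of the realisation functor follows his, with Lemma \ref{embed} in place of his embeddings in the stable category.

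A second approach goes through the Koszul duality functors. In this way Yanagawa \cite{Ya} proved that finiteness of linearity defects forces the Koszul dual to be coherent, and obtained a duality of bounded derived categories for commutative $A$. For finite dimensional $A$ with coherent dual, the BGG correspondence is due to Mart\'inez-Villa and Saor\'in \cite{MS}; see also \cite{MM} for a treatment that compares tails as in step III. Bouhada \cite{Bo2} shows for finite dimensional $A$ that absolute Koszulity is equivalent to coherence of the dual, and transports the standard t-structures across the duality. In \cite{Bo1} he treats infinite dimensional absolutely Koszul algebras under a further homological condition. Here we construct the t-structure first and deduce the duality from it.

Several ingredients are known. Linear complexes form the heart of a t-structure on bounded homotopy categories by Achar-Riche \cite[Prop.~5.4]{AR}, and they are identified with modules over the quadratic dual in \cite{MS}. Lemma \ref{hom} is standard, see for instance \cite[Sect.~2]{CW}, and Proposition \ref{morita} is the usual Morita argument for an abelian category with enough projectives. We prove these facts in the form we need.

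\subsection{Preliminaries}

\subsubsection*{Standing hypotheses}

Fix a field $k$ and a finite dimensional semisimple $k$-algebra $\Bbbk$. Graded algebras are non-negatively graded and locally finite over $k$, and modules are graded right modules. A module is \emph{coherent} if it is finitely generated and every map to it from a finitely generated free module has finitely generated kernel. An algebra $B$ is coherent if the modules $B$ and $B/B_{\ge1}$ are. The category $\grmod B$ of finitely presented modules is then closed under kernels, cokernels and extensions, and $\qgr B$ denotes its quotient by the finite dimensional modules; see \cite[Sect.~1]{Po}.

From now on $A$ is coherent, $A_0=\Bbbk$ and $\rr=A_{\ge1}$. We assume that $A$ is Koszul, so the $i$-th term of the minimal resolution of $\Bbbk$ is generated in degree $i$.

\subsubsection*{Minimal complexes and their tails}

Let $\K$ be the homotopy category of complexes $F$ of finitely generated projective $A$-modules with $F_i=0$ for $i\ll0$. The complexes with bounded homology form a triangulated subcategory $\D\cong\Db(\grmod A)$, and $\Dsg^\Z(A)$ is the quotient of $\D$ by the bounded complexes. We always represent an object of $\K$ by a \emph{minimal} complex, one with $\partial F\subseteq F\rr$. Then $\Tor_i^A(F,\Bbbk)=F_i/F_i\rr$.

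Let $\K^{\le n}$ and $\K^{\ge n}$ consist of the complexes whose whole Betti table lies in rows $\le n$ and in rows $\ge n$, respectively. Objects of $\K^{\le0}\cap\K^{\ge0}$ are called \emph{linear}. Suspension moves row $j$ to row $j-1$.

Write $F_i=V_i\otimes_\Bbbk A$ with $V_i$ a graded $\Bbbk$-module. The \emph{linear part} $\lin F$ has the same terms as $F$, and retains only the components $V_i\to V_{i-1}\otimes_\Bbbk A_1$ of the differential. The algebra $A$ is \emph{absolutely Koszul} if $\lin F$ has bounded homology whenever $F$ is the minimal resolution of a module in $\grmod A$.

The \emph{tail} $F_{\ge m}$ is the quotient of $F$ by the subcomplex $F_{<m}$ of terms in homological degree $<m$. For $F\in\D$, the projection $q_m\colon F\to F_{\ge m}$ becomes invertible in $\Dsg^\Z(A)$.

\begin{lem}\label{hom}
For $X,Y\in\D$ we have $\Hom_{\Dsg^\Z(A)}(X,Y)=\varinjlim_m\Hom_\D(X,Y_{\ge m})$.
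\end{lem}

\begin{proof}
A chain map from a bounded complex to $Y$ lands in $Y_{<m}$ for $m\gg0$, and so is killed by $q_m$. If $s\colon Y\to Z$ has perfect cone, apply this to ${\rm Cone}(s)[-1]\to Y$ to get a factorisation $q_m=ts$. Thus each fraction $s^{-1}f$ equals $q_m^{-1}(tf)$. A map $X\to Y_{\ge m}$ which vanishes in $\Dsg^\Z(A)$ factors through a bounded complex, so it is killed by the projection to a later tail.
\end{proof}

\subsubsection*{The Yoneda functor}

Let $\theta=(-1)[1]$, and let $S_n\in\D$ be the minimal resolution of $\theta^n\Bbbk=\Bbbk(-n)[n]$. Since $A$ is Koszul, $S_n$ is linear and $E_n=\Hom_\K(S_0,S_n)$. For $X\in\K$ we set
\[
\Phi(X)=\bigoplus_{n\in\Z}\Hom_\K(X,S_n).
\]
This is a graded right $E$-module, with $x\cdot e=\theta^n(e)\circ x$ for $x$ of degree $n$, and $\Phi$ is a contravariant cohomological functor. By minimality,
\begin{equation}\label{row}
\Phi(X)_n=\Hom_\Bbbk\big((X_n/X_n\rr)_n,\Bbbk\big).
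\end{equation}
Hence $\Phi(X[j])$ is dual to row $j$ of $\Tor^A(X,\Bbbk)$. In particular, $X$ is linear if and only if $\Phi(X[j])=0$ for all $j\ne0$.

Call a finite direct sum $I$ of objects $S_n$ \emph{cofree}. The module $\Phi(S_n)\cong E(-n)$ is free on the identity of $S_n$, so $\Phi$ induces bijections
\begin{equation}\label{yoneda}
\Hom_\K(X,I)\cong\Hom_{{\rm gr}E}(\Phi(I),\Phi(X))\qquad(X\in\K,\ I\text{ cofree}).
\end{equation}

\subsubsection*{t-structures}

A t-structure on $\T$ is a pair $(\T^{\le0},\T^{\ge0})$ such that, with $\T^{\le n}=\T^{\le0}[-n]$ and $\T^{\ge n}=\T^{\ge0}[-n]$:
\begin{enumerate}[T1.]
\item $\T^{\le0}\subseteq\T^{\le1}$ and $\T^{\ge1}\subseteq\T^{\ge0}$;
\item $\Hom(\T^{\le0},\T^{\ge1})=0$;
\item each object is an extension of an object of $\T^{\ge1}$ by an object of $\T^{\le0}$.
\end{enumerate}
It is \emph{bounded} if each object lies in $\T^{\ge-n}\cap\T^{\le n}$ for some $n$.\footnote{This is the usual meaning, and the one used in the proofs of \cite{Ge}, where every object is assembled from finitely many cohomology objects.} The heart $\mathcal H=\T^{\le0}\cap\T^{\ge0}$ is abelian, and its short exact sequences are the triangles with all three terms in $\mathcal H$ \cite[Sect.~1.3]{BBD}. A bounded t-structure is determined by its heart.

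A \emph{realisation functor} for a bounded t-structure is a triangle functor $\Db(\mathcal H)\to\T$ extending the inclusion of $\mathcal H$. We quote two general facts.
\begin{enumerate}[R1.]
\item A realisation functor exists if $\T$ is algebraic \cite[3.2]{KV}, \cite[Sect.~3]{CR}. This applies to $\Dsg^\Z(A)$, since Verdier quotients of essentially small algebraic triangulated categories are algebraic \cite[Sect.~3.6]{Ke}.
\item Every realisation functor is an equivalence provided that, for $X,Y\in\mathcal H$ and $n\ge2$, each morphism $X\to Y[n]$ factors through $Y'[n-1]$ for some $Y'\in\mathcal H$. See \cite[Lemma 2.1(3) and Cor.~2.8]{CHZ}, where the factorisation is stated in its iterated form, and compare \cite[3.1.16]{BBD}.
\end{enumerate}

\section{Linear strands and Theorem A}

\subsection*{The filtration by rows}

For $F\in\K$ and $j\in\Z$, let $F^{\le j}_i\subseteq F_i$ be the direct summand generated by the elements of degree $\le i+j$. These form a subcomplex $F^{\le j}$, because $\partial F\subseteq F\rr$. Put
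\[
F^{>j}=F/F^{\le j},\qquad F^{(j)}=F^{\le j}/F^{\le j-1}.
\]
The complex $F^{(j)}$ is the $j$-th \emph{linear strand} of $F$. The linear components of $\partial$ preserve rows and all its other components lower them, so $\lin F=\bigoplus_jF^{(j)}$. We make two observations.
\begin{enumerate}[a)]
\item There is a triangle $F^{\le j}\to F\to F^{>j}\to F^{\le j}[1]$ in $\K$, with $F^{\le j}\in\K^{\le j}$ and $F^{>j}\in\K^{\ge j+1}$.
\item If $X\in\K^{\le j}$ and $Y\in\K^{\ge j+1}$, every chain map $X\to Y$ is zero. Indeed, $X_i$ is generated in degrees $\le i+j$, and $Y_i$ vanishes in those degrees.
\end{enumerate}
By \eqref{row}, the maps $F\leftarrow F^{\le j}\to F^{(j)}$ also induce an isomorphism of $E$-modules
\begin{equation}\label{strand}
\Phi(F[j])\cong\Phi(F^{(j)}[j]).
\end{equation}

\begin{lem}\label{abs}
$A$ is absolutely Koszul if and only if every $F\in\D$ has only finitely many non-zero strands, all of which lie in $\D$.
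\end{lem}

\begin{proof}
A far tail of $F\in\D$ is a shifted minimal resolution of a module. So $A$ is absolutely Koszul exactly when $\bigoplus_jF^{(j)}$ has bounded homology for every $F\in\D$, and the stated condition is sufficient. Conversely, suppose that $\HH_i(\lin F)=0$ for $i>d$. Then every strand lies in $\D$. The terms $F_i$ with $i\le d$ have finitely many generators in total, so almost every strand vanishes in homological degrees $\le d$. Such a strand is acyclic and minimal, hence zero by Nakayama's lemma.
\end{proof}

\subsection*{Existence of the t-structure}

\begin{prop}\label{tstr}
Conditions i) and ii) of Theorem \ref{A} are equivalent. They imply that $(\D\cap\K^{\le0},\D\cap\K^{\ge0})$ is a bounded t-structure on $\D$.
\end{prop}

\begin{proof}
{\bf The implication i) $\Rightarrow$ ii).} Let $F\in\D$. By Lemma \ref{abs}, $F^{\le0}$ and $F^{>0}$ are finite iterated extensions of strands lying in $\D$, so they belong to $\D$. Thus a) gives T3, both in $\D$ and in $\Dsg^\Z(A)$. In both categories T1 is clear, and boundedness holds because $F$ has finitely many strands. Observation b) gives T2 in $\D$. Finally, let $X\in\Dsg^{\le0}$ and $Y\in\Dsg^{\ge1}$. Replacing $X$ by a tail, we may assume that $X\in\K^{\le0}$. As $Y_{\ge m}\in\K^{\ge1}$ for $m\gg0$, Lemma \ref{hom} and b) show that every morphism $X\to Y$ in $\Dsg^\Z(A)$ is zero.

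\medskip\noindent
{\bf The implication ii) $\Rightarrow$ i).} Let $F\in\D$ and $j\in\Z$. Choose a triangle $X\to F\to G\to X[1]$ in $\Dsg^\Z(A)$ with $X\in\Dsg^{\le j}$ and $G\in\Dsg^{\ge j+1}$. By Lemma \ref{hom}, after replacing $G$ by a tail we may assume that $G\in\K^{\ge j+1}$ and that $F\to G$ is a chain map $f$. Its cone $C$ is isomorphic to $X[1]$ in $\Dsg^\Z(A)$, and so lies in $\Dsg^{\le j-1}$. Hence, for $i\gg0$ and all $n>i+j$, the outer terms vanish in the exact sequence
\[
\Tor^A_{i+1}(C,\Bbbk)_n\to\Tor^A_i(F,\Bbbk)_n\to\Tor^A_i(G,\Bbbk)_n\to\Tor^A_i(C,\Bbbk)_n .
\]
By b), $f$ factors through $F^{>j}$. We have just seen that $F^{>j}_i\to G_i$ is bijective modulo $\rr$ for $i\gg0$. Being a map of projectives, it is then bijective. Therefore $F^{>j}$ has bounded homology. This holds for every $j$, so $F^{(j)}=\ker(F^{>j-1}\to F^{>j})$ lies in $\D$.

Since $\tl$ is bounded, the far columns of the Betti table of $F$ are confined to finitely many rows. The other columns have finitely many non-zero entries in total. So $F$ has finitely many non-zero strands, and Lemma \ref{abs} applies.
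\end{proof}

\subsection*{The realisation functor}

Assume for the rest of this section that $A$ is absolutely Koszul. Let $\LL\subseteq\D$ be the heart given by Proposition \ref{tstr}; it is the abelian category of linear complexes with bounded homology. Every object of $\Hl(A)$ has a tail in $\LL$.

\begin{lem}\label{embed}
Each $X\in\LL$ fits into an exact sequence $0\to X\to I\to X'\to0$ in $\LL$ with $I$ cofree.
\end{lem}

\begin{proof}
Choose $d$ with $\HH_n(X)=0$ for $n>d$. The space $\bigoplus_{n\le d}\Hom_\K(X,S_n)$ is finite dimensional, and a homogeneous basis of it defines a map $u\colon X\to I$ with $I$ cofree. It suffices to show that $u$ is a monomorphism in $\LL$.

Let $g\colon Y\to X$ be a chain map in $\LL$ with $ug=0$ in $\K$. Since $Y_n$ is generated in degree $n$ and $X_n\rr$ lives in degrees $>n$, we have $g_n=0$ as soon as $g_n(Y_n)\subseteq X_n\rr$. For $n\le d$ this inclusion follows from \eqref{row}, because $\Phi(g)$ kills $\Phi(X)_n$. For $n>d$ we may assume by induction that $g_{n-1}=0$. Then $g_n(Y_n)$ consists of cycles, hence of boundaries, and boundaries lie in $X_n\rr$. So $g=0$.
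\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{tstr} and R1, it remains to verify the hypothesis of R2. Let $f\colon X\to Y[n]$ with $X,Y\in\Hl(A)$ and $n\ge2$. Passing to tails and using Lemma \ref{hom}, we may assume that $X,Y\in\LL$ and that $f$ is a morphism of $\D$. Lemma \ref{embed} gives a triangle $Y\to I\to Y'\to Y[1]$ with $I$ cofree and $Y'\in\LL$. As $X$ is linear, $\Phi(X[-n])=0$ and so $\Hom_\D(X,I[n])=0$. Hence $f$ factors through $Y'[n-1]$.
\end{proof}

\section{The Yoneda algebra and Theorem B}

\subsection*{Coherence and the heart}

\begin{prop}\label{morita}
If $A$ is absolutely Koszul, then $E$ is coherent and $\Phi\colon\LL^{op}\to\grmod E$ is an equivalence.
\end{prop}

\begin{proof}
The functor $\Phi$ is exact on $\LL$, as it is cohomological and kills $\LL[\pm1]$. Let $Y\in\LL$. Two applications of Lemma \ref{embed} give an exact sequence $0\to Y\to I^0\to I^1$ with $I^0,I^1$ cofree, and thus a finite presentation
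\[
\Phi(I^1)\to\Phi(I^0)\to\Phi(Y)\to0 .
\]
For $X\in\LL$, apply $\Hom_\LL(X,-)$ to the first sequence and $\Hom_{{\rm gr}E}(-,\Phi(X))$ to the second. Then \eqref{yoneda} shows that $\Phi$ is fully faithful on $\LL$.

Again by \eqref{yoneda}, every map between finitely generated free $E$-modules has the form $\Phi(v)$, with $v$ a map between cofree objects. Its cokernel is $\Phi(\ker v)$, so $\Phi$ is essentially surjective. Its kernel is $\Phi(\coker v)$, which is finitely generated, so $E$ is a coherent module over itself. Lastly $E/E_{\ge1}\cong\Phi(A)$ is finitely presented, because $A\in\LL$.
\end{proof}

\begin{prop}\label{tails}
If $A$ is absolutely Koszul, then $\Phi$ induces an equivalence $\Hl(A)^{op}\to\qgr E$. On modules in $\Hl(A)$ it is naturally isomorphic to $\Ext_A^*(-,\Bbbk)$.
\end{prop}

\begin{proof}
For $X\in\D$, the module $\Phi(X)\cong\Phi(X^{(0)})$ is finitely presented by Proposition \ref{morita}, and it is finite dimensional if $X$ is perfect. So $\Phi$ sends morphisms with perfect cone to isomorphisms of $\qgr E$, and descends to a functor $\Dsg^\Z(A)^{op}\to\qgr E$.

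Let $X,Y\in\LL$. By \eqref{row}, $\Phi(q_m)$ identifies $\Phi(Y_{\ge m})$ with the submodule $\Phi(Y)_{\ge m}$. By Lemma \ref{hom} and Proposition \ref{morita}, our functor acts on morphisms as the bijection
\begin{align*}
\Hom_{\Dsg^\Z(A)}(X,Y)&=\varinjlim_m\Hom_\LL(X,Y_{\ge m})\\
&\cong\varinjlim_m\Hom_{{\rm gr}E}\big(\Phi(Y)_{\ge m},\Phi(X)\big)
=\Hom_{\qgr E}(\Phi(Y),\Phi(X)).
\end{align*}
The last equality is the definition of morphisms in the Serre quotient: the $\Phi(Y)_{\ge m}$ are cofinal among submodules of finite codimension, and dividing $\Phi(X)$ by a finite dimensional submodule does not change it in large degrees. Every object of $\Hl(A)$ is isomorphic to one from $\LL$, and $\Phi$ maps $\LL$ essentially onto $\grmod E$. So we have an equivalence.

For a module $M$, the space $\Phi(M)_n$ is the component $\Ext^n_{{\rm gr}A}(M,\Bbbk(-n))$ of $\Ext^n_A(M,\Bbbk)$. If $M\in\Hl(A)$, this is the only non-zero component for $n\gg0$. Thus the inclusion $\Phi(M)\subseteq\Ext^*_A(M,\Bbbk)$ is an isomorphism in $\qgr E$.
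\end{proof}

\subsection*{The Artinian case}

\begin{prop}\label{artin}
If $A$ is Artinian and $E$ is coherent, then $A$ is absolutely Koszul.
\end{prop}

\begin{proof}
Since $E$ is coherent, the objects $F\in\K$ with $\bigoplus_j\Phi(F[j])\in\grmod E$ form a thick subcategory. It contains every $S_n$. Modules in $\grmod A$ have finite length, so it contains $\D$. By \eqref{strand}, each $F\in\D$ therefore has finitely many non-zero strands, and each $X=F^{(j)}[j]$ is a linear complex with $\Phi(X)\in\grmod E$. In view of Lemma \ref{abs}, it suffices to show that every linear $X\in\K$ with $\Phi(X)\in\grmod E$ has bounded homology.

If $A_{>a}=0$, then $X_i$ lives in degrees $i,\dots,i+a$. So it is enough to prove, for each $r$ and all such $X$, that
\[
\HH_i(X)_{i+r}=0\quad\text{for } i\gg0 .
\]
This is trivial for $r<0$, and we use induction on $r$. A finite set of homogeneous generators of $\Phi(X)$ defines a map $u\colon X\to I$, with $I$ cofree and $\Phi(u)$ surjective. Let $X'$ be its cone. The long exact sequence of $\Phi$ shows that $X'$ is linear and that $\Phi(X')=\ker\Phi(u)$, which lies in $\grmod E$ by coherence. In the exact sequence
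\[
\HH_{i+1}(X')_{(i+1)+(r-1)}\to\HH_i(X)_{i+r}\to\HH_i(I)_{i+r},
\]
the first term vanishes for $i\gg0$ by induction, and the last does because $I\in\D$.
\end{proof}

\subsection*{Putting the pieces together}

\begin{proof}[Proof of Theorem \ref{B}]
The first assertion is contained in Propositions \ref{morita} and \ref{tails}, and the second is Proposition \ref{artin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Theorems \ref{A} and \ref{B} give triangle equivalences
\[
\Dsg^\Z(A)^{op}\cong\Db(\Hl(A))^{op}\cong\Db(\Hl(A)^{op})\cong\Db(\qgr E).
\]
Their composite carries $\Hl(A)$ onto $\qgr E$. Both t-structures are bounded, so they correspond; by contravariance, $\Dsg^{\le0}$ goes to ${\rm D}^{\ge0}$ and $\Dsg^{\ge0}$ goes to ${\rm D}^{\le0}$.
\end{proof}

\section{Discussion}

The factorisation in the proof of Theorem \ref{A} was found in $\D$, before passing to the quotient. So R1 and R2 apply to the heart $\LL\subseteq\D$ as well. With Proposition \ref{morita}, this yields
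\[
\Db(\grmod A)^{op}\cong\Db(\grmod E)
\]
for every coherent absolutely Koszul algebra $A$. For commutative $A$ this is Yanagawa's duality \cite[Thm.~B]{Ya}. In the present approach it is a consequence of the argument rather than an input.

\end{document}
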